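\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\SSPAN}{\mathbb{S}\mathrm{pan}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}

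\title{Tabulations in double $\infty$-categories via correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruit's theorem that the two-sided discrete fibrations of a tabular double $\infty$-category induce two-sided discrete fibrations on mapping $\infty$-categories. One pullback of Segal spaces reduces the theorem to the case of an arrow $\infty$-category. We show that a normality hypothesis, implicit in the original argument, cannot be omitted. We also shorten the construction of the span representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A profunctor can be recorded as a correspondence, that is, a category over $[1]$, or as a two-sided discrete fibration. One passes from the first to the second by taking sections. For ordinary categories this is part of Street's theory of fibrations \cite{Str74,Str80}. For $\infty$-categories it has been developed by Lurie \cite[Subsection 2.4.7]{HTT}, Ayala and Francis \cite{AF}, and Stevenson \cite{Ste}. In a general double category, the \emph{tabulations} of Grandis and Par\'e \cite{GP99} take over the job of turning a horizontal arrow into a span.

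Ruit \cite{EquipII} extended tabulations to double $\infty$-categories and used them to define two-sided discrete fibrations internally. His theory of fibrations rests on two theorems: the internal fibrations are representably fibrations, and they assemble into a lax functor to spans. The main purpose of this note is to give a much simpler proof of the first theorem. We also streamline the proof of the second. Neither proof uses a result of \cite{EquipII}.

\subsection{Tabulations and fibrations}
Let $\cP$ be a double $\infty$-category, with vertical fragment $\Ver(\cP)$ and double $\infty$-category of horizontal arrows $\{[1],\cP\}$. A span in $\cP$ is called a two-sided discrete fibration if it tabulates a horizontal arrow.

\begin{thmintro}\label{thm.A}
Let $\cP$ be a locally complete double $\infty$-category.
\begin{enumerate}
\item For all horizontal arrows $F:x\to y$ and $G:x'\to y'$, the functor
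\[
\Ver(\{[1],\cP\})(F,G)\to \Ver(\cP)(x,x')\times\Ver(\cP)(y,y')
\]
is a two-sided discrete fibration of $\infty$-categories.
\item Assume that the diagonal $\cP\to\{[1],\cP\}$ has a normal lax right adjoint. For every two-sided discrete fibration $(p,q):e\to x\times y$ in $\cP$ and every object $z$, the functor
\[
(p,q)_*:\Ver(\cP)(z,e)\to\Ver(\cP)(z,x)\times\Ver(\cP)(z,y)
\]
is a two-sided discrete fibration of $\infty$-categories.
\end{enumerate}
\end{thmintro}

\noindent These are Theorem 6.6 and Proposition 6.22 of \cite{EquipII}. We prove them as Theorems \ref{thm.cells} and \ref{thm.rep}.

The word ``normal'' in (2) needs a comment. It is absent from the definition of a tabular double $\infty$-category in \cite[Definition 6.15]{EquipII}. However, the proof given there uses an equivalence $\Ver(\cP)(z,e)\simeq\Ver(\{[1],\cP\})(\id_z,F)$, which \cite[Proposition 3.15]{EquipII} provides for normal adjunctions. We show that the conclusion of (2) holds \emph{exactly} when this comparison is an equivalence, so that Theorem \ref{thm.rep} covers every case in which the conclusion is true. With the word ``normal'' deleted, (2) is false (Example \ref{ex.counter}).

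The work lies in (1). The only earlier proof that we know is that of \cite[Subsection 6.1]{EquipII}. It characterizes cocartesian arrows by extension problems for certain pushouts of double $\infty$-categories. These problems are then solved with an explicit retraction, a five-step filtration by inner and outer horns, and a pushout-product argument. Conservativity is proved separately.

We avoid all of these steps by reading $\cP$ one row at a time. The vertical arrows and 2-cells of $\cP$ form a Segal space under horizontal composition. Pulling it back along the pair $(F,G)$ gives a correspondence $M\to[1]$. Up to taking opposites, the functor in (1) sends a section of $M$ to its two endpoints, and so it is a two-sided discrete fibration for the usual reason.

The ingredients have precedents. For strict double categories, the 2-cells with fixed top and bottom appear in Par\'e's hom functors \cite{Par}, and Fr\"ohlich and Moser \cite{FM} organize such cells into profunctors. Our $M$ is an $\infty$-categorical collage of a profunctor of this kind. Sections of correspondences also occur in \cite[Example 6.19]{EquipII}, where they compute tabulations in the equipment of $\infty$-categories. What we add is that, for an arbitrary $\cP$, the collage and its sections are both given by pullbacks, so that no coherence has to be checked.

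\subsection{Span representations}
The second theorem extends results of Grandis--Par\'e \cite{GP17} and Niefield \cite{Nie}.

\begin{thmintro}\label{thm.B}
Let $\cP$ be a double $\infty$-category such that every horizontal arrow has a tabulation and the vertical $\infty$-category $\cP_0$ has pullbacks. Then taking tabulations defines a lax functor $\rho:\cP\to\SSPAN(\cP_0)$ that is the identity on $\cP_0$.
\end{thmintro}

\noindent We prove this as Theorem \ref{thm.span}, together with the criterion of \cite[Theorem 7.1]{EquipII} for $\rho$ to be horizontally locally reflective. Normality is not needed. The gain here is more modest. We obtain $\rho$ from the fact that $\cP_0$ is coreflective in the unstraightening of $\cP$. This removes the relative adjunctions from Ruit's construction, as well as the appeal to Haugseng's universal property of spans \cite{Hau21}. We do borrow a restriction functor from Haugseng's proof of that property, and the argument for the criterion is a condensed form of Ruit's.

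\subsection*{Conventions}
\begin{itemize}
\item We identify $\infty$-categories with complete Segal spaces \cite{Rez,JT}. A Segal space is complete if the degeneracy map from its space of objects to its space of invertible arrows is an equivalence.
\item For a simplicial space $X$, we write $X^{[1]}$ for the simplicial space $[n]\mapsto\map([1]\times[n],X)$. If $X$ is an $\infty$-category, this is $\fun([1],X)$.
\item The notation $(p,q):e\to x\times y$ stands for a span. The product need not exist.
\end{itemize}

\section{Preliminaries}

We collect the definitions of \cite{EquipII} in the form in which we need them, together with one standard lemma.

\subsection{Double \texorpdfstring{$\infty$}{infinity}-categories}
A \emph{double $\infty$-category} is a functor $\cP:\Delta^\op\to\Cat_\infty$ that satisfies the Segal condition. The objects and arrows of $\cP_0$ are its objects and vertical arrows. Those of $\cP_1$ are its horizontal arrows and 2-cells. We write $s^*:\cP_0\to\cP_n$ for the degeneracy, and $\id_x=s^*x$ when $n=1$. The fiber of $\cP_1\to\cP_0\times\cP_0$ over $(x,y)$ is denoted by $\Hor(\cP)(x,y)$.

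We also regard $\cP$ as the bisimplicial space $\cP_{n,m}=\map([m],\cP_n)$. Each \emph{row} $\cP_{\bullet,m}$ is a Segal space. Taking the top and bottom of a string of 2-cells gives a map of Segal spaces
\[
\partial_{\cP}:\cP_{\bullet,1}\to\cP_{\bullet,0}\times\cP_{\bullet,0}.
\]
The mapping Segal spaces of the vertical fragment are the opposites of its fibers:
\begin{equation}\label{eq.vert}
\Ver(\cP)(x,x')^\op=\partial_{\cP}^{-1}(x,x')=\bigl([n]\mapsto\map_{\cP_n}(s^*x,s^*x')\bigr).
\end{equation}
The opposite reflects the convention of \cite{EquipII} that a vertical 2-cell points from its right side to its left side. We call $\cP$ \emph{locally complete} if all these Segal spaces are complete.

Let $[n,m]$ denote the representable bisimplicial space. The double $\infty$-category $\{[1],\cP\}$ is the internal hom from the free horizontal arrow $[1,0]$ to $\cP$. Hence
\[
\{[1],\cP\}_{n,m}=\map([1,0]\times[n,m],\cP)=\map([1]\times[n],\cP_{\bullet,m}).
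\]
In other words, its rows are obtained from those of $\cP$ by applying $(-)^{[1]}$. In particular,
\begin{equation}\label{eq.rows}
\partial_{\{[1],\cP\}}=(\partial_{\cP})^{[1]}.
\end{equation}

\subsection{Lax functors}
Let $\Un(\cP)\to\Delta^\op$ be the cocartesian fibration classified by $\cP$. A \emph{lax functor} $\cP\to\cQ$ is a functor $\Un(\cP)\to\Un(\cQ)$ over $\Delta^\op$ that preserves cocartesian arrows over the inert maps, i.e.\ the inclusions of intervals. It is \emph{normal} if it also preserves those over surjections. A \emph{lax adjunction} is an adjunction over $\Delta^\op$ between lax functors. These notions agree with the ones defined by lax natural transformations \cite[Theorem 5.3.1]{HHLN}.

\subsection{Two-sided discrete fibrations}

\begin{definition}
A functor $(p,q):E\to A\times B$ of $\infty$-categories is a \emph{two-sided discrete fibration} if it is conservative, $p$ is a cocartesian fibration whose cocartesian arrows are inverted by $q$, and $q$ is a cartesian fibration whose cartesian arrows are inverted by $p$.
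\end{definition}

The basic example is the following; compare \cite[Corollary 2.4.7.11]{HTT}.

\begin{lemma}\label{lem.arrows}
Let $A$ and $B$ be full subcategories of an $\infty$-category $N$. Let $E\subset\fun([1],N)$ be the full subcategory of arrows $b\to a$ with $b\in B$ and $a\in A$. Then target and source define a two-sided discrete fibration $(p,q):E\to A\times B$.
\end{lemma}

\begin{proof}
The functor is conservative because equivalences in $\fun([1],N)$ are detected pointwise. Let $u:b\to a$ be in $E$ and let $f:a\to a'$ be in $A$. Consider the arrow $u\to fu$ with components $\id_b$ and $f$. For every $v:d\to c$ in $E$, it induces the left square in
\[
\begin{tikzcd}
\map_E(fu,v)\arrow[r]\arrow[d] & \map_E(u,v)\arrow[r]\arrow[d] & \map_N(b,d)\arrow[d,"v_*"]\\
\map_N(a',c)\arrow[r,"f^*"] & \map_N(a,c)\arrow[r,"u^*"] & \map_N(b,c).
\end{tikzcd}
\]
The right and outer squares are the pullbacks that compute mapping spaces in an arrow $\infty$-category. So the left square is a pullback, and $u\to fu$ is a $p$-cocartesian lift of $f$. It is inverted by $q$. By uniqueness of lifts, so is every $p$-cocartesian arrow. The assertion about $q$ is dual.
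\end{proof}

\section{Tabulations and fibrations}

In this section we prove Theorem \ref{thm.A} and examine the hypothesis of its second part.

\subsection{The correspondence of 2-cells}

\begin{theorem}\label{thm.cells}
Let $F:x\to y$ and $G:x'\to y'$ be horizontal arrows of a locally complete double $\infty$-category $\cP$, and put
\[
A=\Ver(\cP)(x,x'),\qquad B=\Ver(\cP)(y,y'),\qquad E=\Ver(\{[1],\cP\})(F,G).
\]
Then $E$ is an $\infty$-category and $(\ev_0,\ev_1):E\to A\times B$ is a two-sided discrete fibration.
\end{theorem}

\begin{proof}
Write $V\to H$ for the map $\partial_{\cP}$. The pair $(F,G)$ is an edge of $H$ from $(x,x')$ to $(y,y')$. Form the pullback of Segal spaces
\[
\begin{tikzcd}[column sep=large]
M\arrow[r]\arrow[d] & V\arrow[d]\\
{[1]}\arrow[r,"{(F,G)}"] & H.
\end{tikzcd}
\]
By \eqref{eq.vert}, the fibers of $M$ over $0$ and $1$ are $A^\op$ and $B^\op$. The only invertible arrows of $[1]$ are identities, so an invertible arrow of $M$ lies in one fiber and is invertible there. The completeness map of $M$ is therefore the disjoint union of those of $A^\op$ and $B^\op$. Thus $M$ is an $\infty$-category, with $A^\op$ and $B^\op$ as full subcategories.

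Now apply the limit-preserving functor $(-)^{[1]}$ and take the fiber over the identity of $[1]$. This gives two pullback squares
\[
\begin{tikzcd}
\Gamma\arrow[r]\arrow[d] & M^{[1]}\arrow[r]\arrow[d] & V^{[1]}\arrow[d]\\
\{\id\}\arrow[r] & {[1]^{[1]}}\arrow[r] & H^{[1]}.
\end{tikzcd}
\]
The left square identifies $\Gamma$ with the full subcategory of $\fun([1],M)$ on the arrows from $A^\op$ to $B^\op$. The bottom composite selects $(F,G)$, so by \eqref{eq.vert} and \eqref{eq.rows} the outer rectangle identifies $\Gamma$ with $E^\op$. In both descriptions, the projections to $A^\op$ and $B^\op$ are induced by the natural evaluation maps $X^{[1]}\to X$ at $0$ and $1$. Hence $E\to A\times B$ is the functor of Lemma \ref{lem.arrows} for $N=M^\op$.
\end{proof}

\begin{remark}
If $F$ and $G$ are identities, then the edge $(F,G)$ is degenerate and $M\simeq[1]\times A^\op$. This gives
\[
\Ver(\{[1],\cP\})(\id_x,\id_{x'})\simeq\fun([1],\Ver(\cP)(x,x')),
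\]
a formula stated without proof in \cite[Remark 6.14]{EquipII}.
\end{remark}

\subsection{Tabulations}

\begin{definition}\label{def.tab}
Let $F:x\to y$ be a horizontal arrow of a double $\infty$-category $\cP$. A 2-cell $\tau:\id_e\to F$ is \emph{tabulating} if it induces an equivalence
\[
\map_{\cP_0}(z,e)\to\map_{\cP_1}(\id_z,F)
\]
for every object $z$. Its vertical sides $(p,q):e\to x\times y$ are then called a \emph{tabulation} of $F$, and a \emph{two-sided discrete fibration in $\cP$}. A locally complete $\cP$ is \emph{tabular} if the diagonal $\delta:\cP\to\{[1],\cP\}$ has a lax right adjoint $t$.
\end{definition}

Write $\cQ=\{[1],\cP\}$. A tabulating 2-cell $\tau$ is a vertical arrow $\delta e\to F$ of $\cQ$. Applying $\delta$ and composing with $\tau$ defines a comparison functor
\[
\theta_z:\Ver(\cP)(z,e)\to\Ver(\cQ)(\id_z,F).
\]
Since $\ev_0\delta=\ev_1\delta=\id$, we have $(\ev_0,\ev_1)\circ\theta_z=(p,q)_*$. Definition \ref{def.tab} says that $\theta_z$ is an equivalence on spaces of objects.

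\begin{theorem}\label{thm.rep}
Let $\tau:\id_e\to F$ be a tabulating 2-cell with sides $(p,q):e\to x\times y$ in a locally complete double $\infty$-category $\cP$, and let $z$ be an object. The following are equivalent:
\begin{enumerate}
\item $\theta_z$ is an equivalence,
\item $(p,q)_*:\Ver(\cP)(z,e)\to\Ver(\cP)(z,x)\times\Ver(\cP)(z,y)$ is a two-sided discrete fibration.
\end{enumerate}
Both hold if $\cP$ is tabular and $t$ is normal.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.cells}, (1) implies (2).

Suppose that $t$ exists and is normal, and let $\epsilon:\delta t\to\id$ be the counit. We may take $\tau=\epsilon_F$, since both have the same universal property. The functor $\delta t$ preserves the cocartesian arrow $F\to s^*F$ over $[n]\to[0]$. Naturality of $\epsilon$ along this arrow therefore identifies $\epsilon_{s^*F}$ with $s^*\tau$. It follows that the map
\[
\map_{\cP_n}(s^*z,s^*e)\to\map_{\cQ_n}(\delta s^*z,s^*F)
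\]
induced by $s^*\tau$ is the adjunction equivalence of $\delta_n\dashv t_n$. By \eqref{eq.vert}, this map is $\theta_z^\op$ in degree $n$. So (1) holds, and Theorem \ref{thm.A} is proved.

Finally, assume (2). Then $\theta_z$ is a map between two-sided discrete fibrations over the same base. Their fibers are spaces by conservativity, and $\theta_z$ is an equivalence on spaces of objects, so it is an equivalence on every fiber. A fiberwise equivalence of two-sided discrete fibrations is an equivalence \cite[Proposition 2.4.7.6]{HTT}. This gives (1).
\end{proof}

\begin{remark}
Condition (1) is a form of the two-dimensional universal property that Grandis and Par\'e require of tabulators \cite{GP99}. Definition \ref{def.tab} corresponds to the $1$-tabulators of \cite[Section 4]{Nie}.
\end{remark}

\subsection{Example: the role of normality}
The following example is not needed for the proofs. It shows that Theorem \ref{thm.A}(2) fails for general tabular double $\infty$-categories.

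\begin{example}\label{ex.counter}
Define a strict double category $\cP$ as follows.
\begin{itemize}
\item An object is a poset with one of two labels, \emph{ordered} or \emph{plain}. Plain posets are required to be discrete.
\item The vertical arrows are the monotone maps, except that there are none from an ordered object to a plain one.
\item A horizontal arrow $x\to y$ is a relation $F\subset x\times y$ that is closed upwards in $x$ and downwards in $y$. Composition is that of relations, and $\id_x=\{(a,b):b\le a\}$.
\item There is one 2-cell $F\to G$ with sides $(f,g)$ if $(f\times g)(F)\subset G$, and none otherwise.
\end{itemize}
Relations can be transported along isomorphisms, so the strict Segal pullbacks are homotopy pullbacks and $\cP$ is a double $\infty$-category. It is locally complete, since $\Ver(\cP)(z,x)$ is the poset of vertical arrows with the pointwise order.

For $F:x\to y$, define an object $tF$ with underlying set $F$. If $x$ and $y$ are both ordered, then $tF$ is ordered and has the product order. Otherwise it is plain. In either case, a vertical arrow $z\to tF$ is the same as a pair of vertical arrows $f:z\to x$ and $g:z\to y$ with $(f,g)(z)\subset F$. This is the same as a 2-cell $\id_z\to F$.

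An object $\lambda$ of $\{[1],\cP\}_n$ is a commutative ladder of horizontal arrows, with rungs $F_i:x_i\to y_i$ and sides $U_i:x_{i-1}\to x_i$ and $W_i:y_{i-1}\to y_i$. Let $t_n\lambda\in\cP_n$ be the string of relations
\[
\{((a,b),(a',b')):(a,a')\in U_i,\ (b,b')\in W_i\}\subset tF_{i-1}\times tF_i.
\]
Let $K\in\cP_n$ be a string of relations $K_i:z_{i-1}\to z_i$. An arrow $\delta K\to\lambda$ is a family of vertical arrows $(f_i,g_i):z_i\to tF_i$ such that $f_{i-1}\times f_i$ carries $K_i$ into $U_i$ and $g_{i-1}\times g_i$ carries $K_i$ into $W_i$. This is exactly an arrow $K\to t_n\lambda$. So $t_n$ is right adjoint to $\delta_n$. As $\delta$ preserves cocartesian arrows, the $t_n$ assemble into a right adjoint over $\Delta^\op$ (by the dual of \cite[Proposition 7.3.2.6]{HA}). This adjoint is a lax functor, because the $t_n$ and their counits commute with restriction to intervals. Thus $\cP$ is tabular.

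Now let $x$ be the ordered object $\{0<1\}$, let $y=z$ be the plain point, and let $F=x\times y$. The tabulation of $F$ is a plain set with two elements, and $(p,q)_*$ is the inclusion of the discrete category $\{0,1\}$ into $[1]\times[0]$. The arrow $0\to1$ has no lift, so this is not a two-sided discrete fibration.
\end{example}

\section{Span representations}

We turn to Theorem \ref{thm.B}. Let $\Sigma^n$ be the poset of nonempty intervals in $[n]$, ordered by reverse inclusion. A map $\alpha:[m]\to[n]$ sends $J\in\Sigma^m$ to the smallest interval $\alpha_!J$ containing $\alpha(J)$. For an $\infty$-category $\cC$ with pullbacks, the double $\infty$-category $\SSPAN(\cC)\subset\fun(\Sigma^\bullet,\cC)$ of \cite{Hau18} consists in each degree of the diagrams $X$ for which the maps
\begin{equation}\label{eq.span}
X([i,j])\to X([i,i+1])\times_{X(\{i+1\})}\dotsb\times_{X(\{j-1\})}X([j-1,j])
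\end{equation}
are equivalences.

A lax functor $\rho:\cP\to\cQ$ is \emph{horizontally locally reflective} if each functor
\[
\rho_{x,y}:\Hor(\cP)(x,y)\to\Hor(\cQ)(\rho x,\rho y)
\]
is fully faithful and has a left adjoint, and these left adjoints invert the comparison maps $\rho G\circ\rho F\to\rho(G\circ F)$. An \emph{$\infty$-equipment} is a locally complete double $\infty$-category for which $\cP_1\to\cP_0\times\cP_0$ is a cocartesian fibration. This is one of the equivalent definitions in \cite[Corollary 3.28]{EquipI}. A 2-cell is called \emph{cocartesian} if it is so for this fibration.

\begin{theorem}\label{thm.span}
Let $\cP$ be a double $\infty$-category such that every horizontal arrow has a tabulation and $\cC=\cP_0$ has pullbacks. There is a lax functor $\rho:\cP\to\SSPAN(\cC)$ with $\rho_0\simeq\id$ that sends each horizontal arrow to its tabulation.

If $\cP$ is an $\infty$-equipment, then $\rho_{x,y}$ has a left adjoint, which sends a span $(p,q):a\to x\times y$ to the cocartesian pushforward of $\id_a$ along $(p,q)$. Moreover, $\rho$ is then horizontally locally reflective precisely when:
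\begin{enumerate}
\item every tabulating 2-cell is cocartesian, and
\item for all $F:x\to y$ and $G:y\to z$ with tabulations $e$ and $e'$, the horizontal composite $\id_{e\times_ye'}\to G\circ F$ of the two tabulating 2-cells, restricted to $e\times_ye'$, is cocartesian.
\end{enumerate}
\end{theorem}

We write $U=\Un(\cP)$. It contains $\cC$ as a full subcategory, namely the fiber over $[0]$. For $\sigma\in\cP_n$ and $I\in\Sigma^n$, let $\sigma\to\sigma_I$ be the cocartesian arrow over the inclusion $I\subset[n]$.

\begin{lemma}\label{lem.T}
The inclusion $\cC\subset U$ has a right adjoint $T$, which sends horizontal arrows to their tabulations. For $\sigma\in\cP_n$, the canonical map
\[
T\sigma\to T\sigma_{[0,1]}\times_{T\sigma_{\{1\}}}\dotsb\times_{T\sigma_{\{n-1\}}}T\sigma_{[n-1,n]}
\]
is an equivalence.
\end{lemma}

\begin{proof}
Since $[0]$ is initial in $\Delta^\op$, the cocartesian arrow $z\to s^*z$ gives an equivalence
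\begin{equation}\label{eq.cones}
\map_U(z,\sigma)\simeq\map_{\cP_n}(s^*z,\sigma)
\end{equation}
for $z\in\cC$. Under it, composition with a cocartesian arrow $\sigma\to\alpha^*\sigma$ corresponds to applying $\alpha^*$. The Segal condition thus expresses the presheaf $\map_U(-,\sigma)$ on $\cC$ as the iterated pullback of the presheaves $\map_U(-,\sigma_{[i-1,i]})$ over the presheaves $\map_U(-,\sigma_{\{i\}})$. The former are represented by tabulations, and the latter by the objects $\sigma_{\{i\}}$. As $\cC$ has pullbacks, all assertions follow.
\end{proof}

We also need the exponential law for fibrations. Let $\widehat\Sigma\to\Delta^\op$ be the cartesian fibration classified by $\Sigma^\bullet$. Its objects are pairs $([n],I)$ with $I\in\Sigma^n$, and an arrow $([n],I)\to([m],J)$ is a map $\alpha:[m]\to[n]$ with $\alpha(J)\subset I$. By \cite[Corollary 3.2.2.13]{HTT} and \cite[Proposition 7.3]{GHN}, a functor
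\[
h:U\times_{\Delta^\op}\widehat\Sigma\to\cC
\]
transposes to a functor $\rho:U\to\Un(\fun(\Sigma^\bullet,\cC))$ over $\Delta^\op$ with $\rho(\sigma)(I)=h(\sigma,I)$. For an arrow $\sigma\to\sigma'$ over $\alpha$, the induced map $\alpha^*\rho(\sigma)\to\rho(\sigma')$ has components $h(\sigma,\alpha_!J)\to h(\sigma',J)$.

\begin{proof}[Proof of Theorem \ref{thm.span}]
The inclusions $I\subset[n]$ form a natural transformation between the functors $\widehat\Sigma\to\Delta^\op$ that send $([n],I)$ to $[n]$ and to $I$. As in \cite[Section 3]{Hau21}, cocartesian transport along it makes $(\sigma,I)\mapsto\sigma_I$ a functor $U\times_{\Delta^\op}\widehat\Sigma\to U$. If $\sigma\to\sigma'$ is cocartesian, then so is each induced arrow $\sigma_I\to\sigma'_J$, because the other three sides of the naturality square are cocartesian. Compose this functor with $T$ and transpose, to obtain
\[
\rho(\sigma)(I)=T\sigma_I.
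\]
By Lemma \ref{lem.T}, the diagram $\rho(\sigma)$ satisfies \eqref{eq.span}, and $\rho$ sends horizontal arrows to their tabulations. Also $\rho_0=T|_{\cC}\simeq\id$, since $\cC$ is full in $U$.

The $J$-component of $\alpha^*\rho(\sigma)\to\rho(\alpha^*\sigma)$ is obtained by applying $T$ to a cocartesian arrow over $\alpha:J\to\alpha_!J$. For inert $\alpha$ the latter map is an isomorphism, so $\rho$ is a lax functor. For $\alpha=d_1:[1]\to[2]$ and $J=[1]$, we get the comparison $e\times_ye'\to T(G\circ F)$. As $d_1^*$ is horizontal composition, \eqref{eq.cones} shows that this comparison classifies the 2-cell in (2).

Now let $\cP$ be an $\infty$-equipment. Given a span $(p,q):a\to x\times y$, choose a cocartesian 2-cell $\id_a\to La$ over $(p,q)$. Naturally in $K\in\Hor(\cP)(x,y)$, the universal properties of tabulating and cocartesian 2-cells give
\[
\map(a,\rho K)\simeq\{\text{2-cells $\id_a\to K$ with sides $(p,q)$}\}\simeq\map(La,K),
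\]
where the first term is the space of maps of spans. So $L$ is left adjoint to $\rho_{x,y}$. Furthermore, a map $a\to\rho K$ has an invertible adjunct if and only if it classifies a cocartesian 2-cell.

Applied to the identity of $\rho K$, this says that (1) is equivalent to invertibility of the counits, that is, to full faithfulness of all $\rho_{x,y}$. When the counits are invertible, $L$ inverts a map $a\to\rho K$ if and only if its adjunct is invertible. Applied to $\rho G\circ\rho F\to\rho(G\circ F)$, this gives condition (2).
\end{proof}

\end{document}
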